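\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of partial regularity for harmonic maps on domains with piecewise Lipschitz metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Wang proved the partial Lipschitz and piecewise $C^{1,\alpha}$ regularity of stationary harmonic maps when the domain metric jumps conformally across a $C^{1,1}$ interface. We give a short proof of their theorem. The Coulomb frame is replaced by a frame obtained by parallel transport along the mollifications of the map. Its connection form obeys a pointwise bound, so that no Hardy space, div--curl estimate, Hodge decomposition or $W^{1,p}$ theory is needed.
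\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain which a $C^{1,1}$ hypersurface $\Gamma$ divides into subdomains $\Omega^+$ and $\Omega^-$. Let $g$ be a uniformly positive definite metric on $\Omega$ which is Lipschitz on each of $\Omega^\pm$, and let $g^\pm$ be its one-sided limits on $\Gamma$. The target is a smooth closed $l$-dimensional manifold $N\subset\R^k$ with second fundamental form $A$. Summing over repeated Latin indices, we write
$$
a^{ij}=\sqrt{\det g}\,g^{ij},\qquad
a\nabla u\cdot\nabla\phi=a^{ij}\langle\partial_iu,\partial_j\phi\rangle,\qquad
|\nabla u|_a^2=a\nabla u\cdot\nabla u .
$$
The Dirichlet energy is then $E(u)=\int_\Omega|\nabla u|_a^2\,dx$.

\begin{definition}
A map $u\in H^1(\Omega,N)$ is \emph{weakly harmonic} if
\begin{equation}\label{hm}
\int_\Omega a\nabla u\cdot\nabla\phi=\int_\Omega a^{ij}\langle A(u)(\partial_iu,\partial_ju),\phi\rangle
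\end{equation}
for all $\phi\in C_c^\infty(\Omega,\R^k)$, and hence for all $\phi\in H^1_0\cap L^\infty(\Omega,\R^k)$.
\end{definition}

\begin{definition}
A weakly harmonic map is \emph{stationary} if $\frac{d}{dt}\big|_{t=0}E(u\circ F_t)=0$ for every $C^1$ family of diffeomorphisms $F_t$ which starts at the identity, fixes $\partial\Omega$, and maps each of $\overline{\Omega^\pm}$ into itself.\footnote{We read ``$C^1$ family'' as $C^1$ in $(t,x)$. This makes the notion invariant under $C^{1,1}$ changes of coordinates, as is required in \cite[\S2]{LW}. We use only variations that are also used there, namely $x+tY(x)$ in coordinates which flatten $\Gamma$.}
\end{definition}

Our purpose is to give a simple proof of the main theorem of Li and Wang \cite[Theorem 1.1]{LW}.

\begin{theorem}\label{main}
Let $u\in H^1(\Omega,N)$ be a stationary harmonic map on $(\Omega,g)$. If $n\ge3$, assume that
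\begin{equation}\label{jump}
g^+(x)\ \text{is a positive multiple of}\ g^-(x)\quad\text{for every }x\in\Gamma .
\end{equation}
Then there is a relatively closed set $\Sigma\subset\Omega$ with $H^{n-2}(\Sigma)=0$ such that, for every $0<\alpha<1$,
$$
\mathrm{(i)}\ \ u\in\mathrm{Lip}_{\rm loc}(\Omega\setminus\Sigma,N),\qquad
\mathrm{(ii)}\ \ u\in C^{1,\alpha}_{\rm loc}\big((\Omega^\pm\cup\Gamma)\setminus\Sigma,N\big).
$$
If $n=2$, this holds for every weakly harmonic map, with $\Sigma=\emptyset$.
\end{theorem}

In \cite{LW} the conclusion is stated for some $\alpha$, and the multiple in \eqref{jump} is taken to be different from $1$.

For smooth metrics the theorem is due to H\'elein \cite{H}, Evans \cite{E} and Bethuel \cite{B}. Rough metrics were studied by Ishizuka and Wang \cite{IW}, who assume that $g$ is VMO when $n\ge3$. The proof in \cite{LW} follows Bethuel's. It assumes a frame of $u^*TN$, puts it in Coulomb gauge, and uses the duality of $\mathcal H^1$ and BMO. It also needs an $L^p$ Hodge decomposition for discontinuous metrics, which rests on the estimates of Byun and Wang \cite{BW}.

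Parts of this scheme have simpler versions for smooth metrics. Rivi\`ere and Struwe \cite{RS} dispense with the initial frame, and Appolloni and Sharp \cite{AS} construct such a frame from the Rivi\`ere--Struwe gauge. Schikorra \cite{S} finds the gauge by minimization, and the div--curl estimate has a direct proof \cite{C}. For spherical targets, arguments without Hardy spaces are given in \cite{CWY,DF}. For general targets, however, all the proofs we know combine a divergence-free gauge with a compensation estimate.

The proof below uses neither. Let $\lambda$ be the supremum of $r^{1-n}\int_{B_r}|\nabla u|$ over all balls, and let $M$ be the maximal function of $|\nabla u|$. If $\lambda$ is small, mollifying $u$ at scale $t$ deforms it within $N$ to a constant, and the derivatives of the deformation are bounded by $C\min\{M,\lambda/t\}$. We transport a constant frame back along this deformation. The resulting connection form is an integral of curvature, so it is bounded by
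$$
C\int_0^\infty\min\{M,\lambda/t\}^2\,dt=2C\lambda M .
$$
The factor $\lambda$ is the gain that is usually extracted from $\mathcal H^1$--BMO duality. The same computation shows that the components of $\nabla u$ in this frame are close to gradients, which replaces the Hodge decomposition. The metric plays no role in the construction. As a result, the small-energy theorem (Theorem \ref{holder}) holds for all bounded measurable, uniformly elliptic coefficients.

Parallel transport across scales is an idea of Tao, who introduced it for wave maps \cite{T1} and developed it into the caloric gauge \cite{T2}. We are not aware of an earlier use of it for the present problem. Mollifying and projecting goes back to Schoen and Uhlenbeck \cite{SU}, and the integral above is Hedberg's device \cite{He}. The test function in \S4 is that of Boccardo and Gallou\"et \cite{BG}. The argument of \S2 is a condensed form of \cite[\S2]{LW}, and \S5 adapts the treatment of laminates in \cite{CKV,LN,D}. No result of these papers is assumed. We quote only textbook facts: the $L^2$ maximal theorem, the De Giorgi--Nash estimate for scalar equations, the Morrey and Campanato criteria with their iteration lemma, and a density theorem for integrable functions.

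Section 2 contains the monotonicity inequality and \S3 the construction of the frame. H\"older continuity is proved in \S4. In \S5 we pass from continuity to (i) and (ii), and complete the proof.

\section{The monotonicity inequality}

Theorem \ref{main} is local. Near a point of $\Gamma$, write $\Gamma$ as a graph $x_n=\psi(x')$ and flatten it by the $C^{1,1}$ map $(x',x_n)\mapsto(x',x_n-\psi(x'))$. After a translation and a dilation we may work in the unit ball $B_1$, with interface $\{x_n=0\}$ and half balls $B_1^\pm$. For some $\Lambda\ge1$ the symmetric matrix $a$ then satisfies
\begin{gather}
\Lambda^{-1}I\le a\le\Lambda I,\label{ell}\\
|a(x)-a(y)|\le\Lambda|x-y|\quad\text{if }x,y\in B_1^+\text{ or }x,y\in B_1^-,\label{lip}
\end{gather}
and \eqref{jump} gives
\begin{equation}\label{jump2}
a(x',0^-)=\kappa(x')\,a(x',0^+),\qquad\kappa(x')>0 .
\end{equation}
A point off $\Gamma$ is covered by the same model, with $\kappa=1$. We set
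$$
\Theta(y,r)=r^{2-n}\int_{B_r(y)}|\nabla u|^2 .
$$

\begin{lemma}\label{mono}
Assume \eqref{ell}--\eqref{jump2}, and let $u\in H^1(B_1,N)$ be stationary. Then
\begin{equation}\label{mon}
\Theta(y,r)\le C(n,\Lambda)\,\Theta(y,R)\qquad\text{whenever }0<r\le R\text{ and }B_R(y)\subset B_1 .
\end{equation}
For $n=2$ this holds for every $u\in H^1(B_1,N)$, with no hypothesis on $a$.
\end{lemma}

\begin{proof}
The last assertion is trivial. Let $Y\in C_c^\infty(B_1,\R^n)$ satisfy $Y^n=0$ on $\{x_n=0\}$. For small $t$, the diffeomorphism $F_t=x+tY$ preserves both half balls. Change variables by $F_t$ in $E(u\circ F_t)$ and differentiate on each half ball, where $a$ is Lipschitz. Stationarity gives
\begin{equation}\label{stat}
\int|\nabla u|_a^2\dv Y=\int 2a^{ij}\langle\partial_iu,\partial_pu\rangle\,\partial_jY^p-\int Y^p\,\partial_pa^{ij}\langle\partial_iu,\partial_ju\rangle,
\end{equation}
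where $\partial_pa^{ij}$ is the bounded, almost everywhere defined derivative.

\medskip\noindent\emph{Case 1: $y_n=0$ or $|y_n|\ge R$.}
Let $S=a(y)^{-1}$, using the limit from above if $y_n=0$. Put $z=x-y$ and $\varrho=(z\cdot Sz)^{1/2}$. By \eqref{lip} and \eqref{jump2}, on $B_R(y)$ we have $a(x)S=c(x)I+O(|z|)$ with $c(x)>0$. Hence
\begin{equation}\label{sign}
\big\langle(aSz)^i\partial_iu,\,z^p\partial_pu\big\rangle\ge-C\varrho^3|\nabla u|_a^2 .
\end{equation}
Fix a smooth nonincreasing function $\eta$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $0<s<R/\sqrt\Lambda$ set
$$
J(s)=\int\eta(\varrho/s)|\nabla u|_a^2,\qquad\text{so that}\qquad
sJ'(s)=\int\frac{\varrho}{s}\,|\eta'(\varrho/s)|\,|\nabla u|_a^2 .
$$
The field $Y=\eta(\varrho/s)z$ is admissible, and $\partial_jY^p=\eta\,\delta_{jp}+\eta'\,(Sz)^jz^p/(s\varrho)$. Since $\eta'\le0$, \eqref{stat} and \eqref{sign} give
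$$
nJ-sJ'\le2J+Cs^2J'+CsJ .
$$
Thus $sJ'\ge(n-2-C's)J$, and $e^{C's}s^{2-n}J(s)$ is nondecreasing. If $r<R/(2\Lambda)$, we obtain \eqref{mon} by comparing $s=2\sqrt\Lambda\,r$ with $s\uparrow R/\sqrt\Lambda$. For larger $r$, \eqref{mon} is trivial.

\medskip\noindent\emph{Case 2: $0<|y_n|<R$.}
Put $d=\max\{r,|y_n|\}$ and $\bar y=(y',0)$. By Case 1, $\Theta(y,r)\le C\Theta(y,d)$. This proves \eqref{mon} if $d\ge R/4$. Otherwise, the inclusions $B_d(y)\subset B_{2d}(\bar y)\subset B_{R/2}(\bar y)\subset B_R(y)$ and Case 1 at $\bar y$ give
\[
\Theta(y,d)\le C\Theta(\bar y,2d)\le C\Theta(\bar y,R/2)\le C\Theta(y,R).\qedhere
\]
\end{proof}

\section{A moving frame by parallel transport}

This section involves no equation and no metric on the domain. For a ball $B$, set
$$
\lambda(u,B)=\sup_{B_r(y)\subset B}r^{1-n}\int_{B_r(y)}|\nabla u| .
$$
The indices $\mu,\nu$ run from $1$ to $l$.

\begin{lemma}\label{frame}
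There are $\lambda_0\in(0,1]$ and $C$, depending only on $n$ and $N$, with the following property. Let $u\in H^1(B_1,N)$ satisfy $\lambda:=\lambda(u,B_1)\le\lambda_0$. Then there are $e_\mu\in H^1(B_1,\R^k)$, forming an orthonormal basis of $T_{u(x)}N$ for almost every $x$, and functions $w_\mu\in H^1(B_1)$, such that
\begin{equation}\label{fr}
\big\|\langle\nabla e_\mu,e_\nu\rangle\big\|_{L^2(B_1)}+\big\|\nabla w_\mu-\langle\nabla u,e_\mu\rangle\big\|_{L^2(B_1)}\le C\lambda\,\|\nabla u\|_{L^2(B_1)} .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\lambda>0$. Let $M$ be the Hardy--Littlewood maximal function of $|\nabla u|\chi_{B_1}$, so that $\|M\|_{L^2}\le C\|\nabla u\|_{L^2(B_1)}$. At the points where $M(x)<\infty$, define
$$
m(x,t)=\Big(\frac1{M(x)}+\frac t\lambda\Big)^{-1}.
$$
Then $\min\{M,\lambda/t\}\le2m\le2M$. Since $m^2=-\lambda\,\partial_tm$, we also have
\begin{equation}\label{key}
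\int_t^1m(x,s)^2\,ds\le\lambda\,m(x,t).
\end{equation}

\noindent\emph{Step 1. Deformation to a constant.}
Fix $\rho\in C_c^\infty(B_1)$ with $\rho\ge0$ and $\int\rho=1$, and let
$$
v(x,t)=\int_{B_1}u\big((1-t)x+ty\big)\rho(y)\,dy,\qquad x\in B_1,\quad0<t\le1 .
$$
This is a smooth function of $(x,t)$. It is a weighted average of $u$ over the ball $B'=B_t((1-t)x)$, which lies in $B_1\cap B_{2t}(x)$. Differentiation under the integral and Poincar\'e's inequality give
$$
|\nabla_{x,t}v|\le Ct^{-n}\int_{B'}|\nabla u|\le C\min\{M,\lambda/t\},\qquad
\dist(v,N)\le Ct^{1-n}\int_{B'}|\nabla u|\le C\lambda .
$$
If $\lambda_0$ is small, we can compose $v$ with the nearest point projection onto $N$. This gives a smooth map $U:B_1\times(0,1]\to N$ such that
$$
|\nabla_{x,t}U|\le Cm,\qquad U(\cdot,1)\text{ is a constant }p_0,\qquad U(\cdot,t)\to u\ \text{ a.e.\ as }t\to0 .
$$

\noindent\emph{Step 2. The frame.}
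Choose an orthonormal basis of $T_{p_0}N$, and let $e_\mu(x,t)$ be its parallel transport along the curve $t\mapsto U(x,t)$. The $e_\mu$ solve a linear ordinary differential equation with smooth coefficients, so they are smooth in $(x,t)$. They form an orthonormal basis of $T_UN$, and $\partial_te_\mu\perp T_UN$. For any coordinate derivative $\partial$, the normal part of $\partial e_\mu$ is $A(U)(\partial U,e_\mu)$ up to sign, so its length is at most $Cm$.

Differentiating $\langle\partial_te_\mu,e_\nu\rangle=0$ in $x_i$, we find
$$
\partial_t\langle\partial_ie_\mu,e_\nu\rangle=\langle\partial_ie_\mu,\partial_te_\nu\rangle-\langle\partial_te_\mu,\partial_ie_\nu\rangle .
$$
Only normal parts contribute to the right side, which is therefore bounded by $Cm^2$. At $t=1$ we have $\partial_ie_\mu=0$. Hence, by \eqref{key},
\begin{equation}\label{conn}
|\langle\partial_ie_\mu,e_\nu\rangle|\le C\lambda m .
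\end{equation}

\noindent\emph{Step 3. The functions $w_\mu$.}
Define $w_\mu(x,t)$ by $\partial_tw_\mu=\langle\partial_tU,e_\mu\rangle$ and $w_\mu(x,1)=0$. (This is the Cartan development of the curve $U(x,\cdot)$.) Since $\partial_iU$ is tangent and $\partial_te_\mu$ is normal,
$$
\partial_t\big(\partial_iw_\mu-\langle\partial_iU,e_\mu\rangle\big)=\langle\partial_tU,\partial_ie_\mu\rangle
=\sum_\nu\langle\partial_tU,e_\nu\rangle\langle\partial_ie_\mu,e_\nu\rangle .
$$
By \eqref{conn}, the right side is bounded by $C\lambda m^2$. The expression differentiated on the left vanishes at $t=1$, so \eqref{key} gives
\begin{equation}\label{dev}
|\partial_iw_\mu-\langle\partial_iU,e_\mu\rangle|\le C\lambda^2m .
\end{equation}

\noindent\emph{Step 4. The limit $t\to0$.}
The estimates above show that $|\nabla U|$, $|\nabla e_\mu|$, $|w_\mu|$ and $|\nabla w_\mu|$ are at most $CM$. Thus $U(\cdot,t)$, $e_\mu(\cdot,t)$ and $w_\mu(\cdot,t)$ are bounded in $H^1(B_1)$. Along a sequence $t\to0$ they converge, weakly in $H^1$ and almost everywhere, to $u$ and to limits $e_\mu$ and $w_\mu$. The limits $e_\mu$ form an orthonormal basis of $T_uN$ almost everywhere.

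Because the frames converge boundedly almost everywhere, the expressions inside the absolute values in \eqref{conn} and \eqref{dev} converge weakly in $L^2$ to the corresponding expressions for $u,e_\mu,w_\mu$. Their $L^2$ norms are at most $C\lambda\|M\|_{L^2}$, and \eqref{fr} follows by lower semicontinuity.
\end{proof}

\section{H\"older continuity}

In this section $a$ is only assumed to be measurable and to satisfy \eqref{ell}. We use the De Giorgi--Nash estimate \cite[Chapter 4]{HL} in the following form. There are $\sigma\in(0,1)$ and $C$, depending only on $n$ and $\Lambda$, such that every scalar solution $h\in H^1(B_1)$ of $\dv(a\nabla h)=0$ satisfies $[h]_{C^\sigma(B_{1/2})}\le C\|h\|_{L^1(B_1)}$. Together with the inequalities of Caccioppoli and Poincar\'e, this gives
\begin{equation}\label{dg}
\theta^{1-n}\int_{B_\theta}|\nabla h|\le C\osc_{B_{2\theta}}h\le C\theta^\sigma\int_{B_1}|\nabla h|,\qquad0<\theta\le\tfrac14 .
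\end{equation}

\begin{theorem}\label{holder}
There are $\epsilon_0>0$ and $\gamma\in(0,1)$, depending only on $n$, $N$ and $\Lambda$, with the following property. If $u\in H^1(B_1,N)$ satisfies \eqref{hm} in $B_1$ and
\begin{equation}\label{small}
\Theta(y,r)\le\epsilon_0^2\qquad\text{for all }B_r(y)\subset B_1,
\end{equation}
then $u\in C^\gamma_{\rm loc}(B_{1/2},N)$.
\end{theorem}

\begin{proof}
By \eqref{small}, we have $\|\nabla u\|_{L^2}\le\epsilon_0$ and $\lambda:=\lambda(u,B_1)\le C\epsilon_0$. We may assume $\lambda>0$. For small $\epsilon_0\le1$, Lemma \ref{frame} provides $e_\mu$ and $w_\mu$, and the left side of \eqref{fr} is at most $C\epsilon_0\lambda$.

\medskip\noindent\emph{Step 1. The equation for $w_\mu$.}
Let $\varphi\in H^1_0\cap L^\infty(B_1)$. The field $\phi=\varphi e_\mu$ is tangent to $N$ along $u$, so the right side of \eqref{hm} vanishes for it. Since $\partial_iu$ is also tangent, we obtain
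$$
\int a^{ij}\langle\partial_iu,e_\mu\rangle\,\partial_j\varphi
=-\sum_\nu\int a^{ij}\langle\partial_iu,e_\nu\rangle\langle\partial_je_\mu,e_\nu\rangle\,\varphi .
$$
By \eqref{fr} and the Cauchy--Schwarz inequality,
\begin{equation}\label{weq}
\Big|\int a\nabla w_\mu\cdot\nabla\varphi\Big|\le C\epsilon_0\lambda\big(\|\varphi\|_{L^\infty}+\|\nabla\varphi\|_{L^2}\big).
\end{equation}

\noindent\emph{Step 2. Comparison with a solution of the linear equation.}
Let $h_\mu\in w_\mu+H^1_0(B_1)$ solve $\dv(a\nabla h_\mu)=0$, and put $f=(w_\mu-h_\mu)/(\epsilon_0\lambda)$. We claim that $\|\nabla f\|_{L^1}\le C$. Set
$$
q=1+\frac1n,\qquad\varphi=\int_0^f\frac{ds}{(1+|s|)^q},\qquad X=\int_{B_1}\frac{|\nabla f|^2}{(1+|f|)^q}.
$$
Then $\varphi\in H_0^1(B_1)$, $|\varphi|\le n$ and $\|\nabla\varphi\|_{L^2}^2\le X$. So \eqref{weq} gives
$$
\Lambda^{-1}X\le\int a\nabla f\cdot\nabla\varphi\le C(1+X^{1/2}),
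$$
and hence $X\le C$. Since $q<n/(n-1)$, the Cauchy--Schwarz and Sobolev inequalities yield
$$
\|\nabla f\|_{L^1}\le X^{1/2}\Big(\int_{B_1}(1+|f|)^q\Big)^{1/2}\le C\big(1+\|\nabla f\|_{L^1}\big)^{q/2}.
$$
The claim follows because $q<2$. Combining it with \eqref{fr}, we get
\begin{equation}\label{close}
\big\|\langle\nabla u,e_\mu\rangle-\nabla h_\mu\big\|_{L^1(B_1)}\le C\epsilon_0\lambda,
\qquad\text{and so}\qquad\|\nabla h_\mu\|_{L^1(B_1)}\le C\lambda .
\end{equation}

\noindent\emph{Step 3. Decay.}
Since $|\nabla u|\le\sum_\mu|\langle\nabla u,e_\mu\rangle|$, the estimates \eqref{dg} and \eqref{close} give
$$
\theta^{1-n}\int_{B_\theta}|\nabla u|\le C\big(\theta^\sigma+\theta^{1-n}\epsilon_0\big)\lambda\le\frac12\lambda(u,B_1),
$$
if we fix first $\theta\le\frac14$ and then $\epsilon_0$ small enough.

The hypotheses are invariant under translation and dilation, so the rescaled inequality holds on every ball in $B_1$. Moreover, $B_r(y)\subset B_{\theta R}(x)$ implies $B_{r/\theta}(y)\subset B_R(x)$. Therefore
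$$
\lambda(u,B_{\theta R}(x))\le\tfrac12\lambda(u,B_R(x))\qquad\text{for all }B_R(x)\subset B_1 .
$$
Define $\gamma$ by $\theta^\gamma=\frac12$. Iteration gives $\int_{B_r(x)}|\nabla u|\le Cr^{n-1+\gamma}$ for $x\in B_{1/2}$ and $r\le\frac12$. By Morrey's criterion \cite[Theorem 7.19]{GT}, this growth condition implies that $u$ is locally $C^\gamma$ in $B_{1/2}$.
\end{proof}

\section{Lipschitz and piecewise $C^{1,\alpha}$ regularity}

For a matrix field $b$ satisfying \eqref{ell}, define
$$
D_bf=\big(\partial_1f,\dots,\partial_{n-1}f,\ b^{nj}\partial_jf\big).
$$
Since $b^{nn}\ge\Lambda^{-1}$, we have $\nabla f=T\,D_bf$, where $T$ is a bounded matrix determined by $b$. In particular, $|D_bf|$ and $|\nabla f|$ are comparable. We shall freeze the coefficients in $x'$ only, so that all balls are treated alike, whether or not they meet the interface. The linear estimate we need is known \cite{CKV,LN,D}, and we include its proof.

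\begin{lemma}\label{layer}
Let $b=b(x_n)$ be measurable and satisfy \eqref{ell}, and let $h\in H^1(B_1)$ solve $\dv(b\nabla h)=0$. Then for every $c\in\R^n$,
$$
\|D_bh-c\|_{W^{1,\infty}(B_{1/2})}\le C(n,\Lambda)\,\|D_bh-c\|_{L^2(B_1)} .
$$
\end{lemma}

\begin{proof}
There is a Lipschitz function $\ell=c'\cdot x'+\psi(x_n)$ with $D_b\ell=c$, and it solves the equation. Subtracting it from $h$, we may assume that $c=0$, and also that $V=D_bh$ has $L^2$ norm at most $1$.

The equation is invariant under translations in $x'$. Difference quotients and Caccioppoli's inequality therefore bound every derivative $\partial_{x'}^\beta V$ in $L^2(B_{3/4})$. In the sense of distributions,
$$
\partial_nV_i=\partial_i(TV)_n\quad(i<n),\qquad\partial_nV_n=-\sum_{i<n}\partial_i(bTV)_i .
$$
As $b$ and $T$ depend only on $x_n$, this is a system of the form
\begin{equation}\label{sys}
\partial_nV=\sum_{i<n}K_i(x_n)\,\partial_iV,\qquad|K_i|\le C .
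\end{equation}
Hence every $\partial_n\partial^\beta_{x'}V$ is bounded in $L^2(B_{3/4})$ as well.

On a cube $Q$, the fundamental theorem of calculus in each variable gives
$$
\|f\|_{L^\infty(Q)}\le C_Q\sum_{\beta\in\{0,1\}^n}\|\partial^\beta f\|_{L^1(Q)},
$$
which involves at most one derivative in $x_n$. Covering $B_{1/2}$ by finitely many cubes in $B_{3/4}$, we bound $V$ and $\partial_iV$, $i<n$, in $L^\infty(B_{1/2})$. Then \eqref{sys} bounds $\partial_nV$.
\end{proof}

We recall two facts from \cite[Chapter III, \S\S1--2]{G}. The first is the iteration lemma. Let $0<q<p$, and let $\Phi\ge0$ be a nondecreasing function with
$$
\Phi(s)\le C_0\big((s/r)^p+\delta\big)\Phi(r)+C_1r^q\qquad\text{for }0<s\le r\le r_0 .
$$
If $\delta\le\delta_0(C_0,p,q)$, then $\Phi(s)\le C(C_0,p,q)\big(r_0^{-q}\Phi(r_0)+C_1\big)s^q$ for $s\le r_0$. The second is Campanato's criterion: if $0<\alpha<1$ and $\min_c\int_{B_r(y)}|f-c|^2\le Cr^{n+2\alpha}$ for small $r$, locally uniformly in $y$, then $f\in C^\alpha_{\rm loc}$.

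\begin{theorem}\label{higher}
Assume \eqref{ell} and \eqref{lip}, and let $u\in H^1(B_1,N)$ be continuous and weakly harmonic. Then $D_au\in C^\alpha_{\rm loc}(B_1)$ for every $0<\alpha<1$. Consequently $u$ is locally Lipschitz in $B_1$, and is locally $C^{1,\alpha}$ in each of $B_1\cap\{\pm x_n\ge0\}$.
\end{theorem}

\begin{proof}
Let $y$ range over an arbitrary compact subset of $B_1$, and let $r\le r_0$ be small. Constants may depend on this set and on $u$.

\medskip\noindent\emph{Step 1. Comparison.}
Put $b(x_n)=a(y',x_n)$. The points $(x',x_n)$ and $(y',x_n)$ lie on the same side of the interface, so $|a-b|\le\Lambda r$ on $B_r(y)$. Let $h\in u+H^1_0(B_r(y),\R^k)$ solve $\dv(b\nabla h)=0$ componentwise. By the maximum principle, $|u-h|\le C\osc_{B_r(y)}u$. We may thus use $\phi=u-h$ in \eqref{hm}, which gives
$$
\int_{B_r(y)}|\nabla(u-h)|_b^2\le\int_{B_r(y)}(b-a)\nabla u\cdot\nabla(u-h)+C\int_{B_r(y)}|\nabla u|^2|u-h| .
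$$
Since also $|D_au-D_bh|\le Cr|\nabla u|+C|\nabla(u-h)|$, Young's inequality yields
\begin{equation}\label{err}
\mathcal R(r):=\int_{B_r(y)}\big(|\nabla(u-h)|^2+|D_au-D_bh|^2\big)\le C\int_{B_r(y)}\big(r^2+|u-h|\big)|\nabla u|^2 .
\end{equation}
Define the nondecreasing functions
$$
\Phi(r)=\int_{B_r(y)}|D_au|^2,\qquad\Psi(r)=\min_c\int_{B_r(y)}|D_au-c|^2 .
$$
Lemma \ref{layer}, rescaled to $B_r(y)$, and the triangle inequality give, for $0<s\le r$,
\begin{align}
\Phi(s)&\le C(s/r)^n\,\Phi(r)+C\mathcal R(r),\label{it1}\\
\Psi(s)&\le C(s/r)^{n+2}\,\Psi(r)+C\mathcal R(r).\label{it2}
\end{align}
(Both inequalities are trivial when $s\ge r/2$.)

\medskip\noindent\emph{Step 2. The gradient is bounded.}
By \eqref{err}, $\mathcal R(r)\le C(r^2+\osc_{B_r(y)}u)\Phi(r)$. Since $u$ is continuous, the factor in front of $\Phi(r)$ is uniformly small when $r_0$ is small. The iteration lemma applied to \eqref{it1} then gives $\Phi(r)\le Cr^{n-1/3}$, and Morrey's criterion gives $u\in C^{5/6}_{\rm loc}(B_1)$.

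It follows that $\mathcal R(r)\le Cr^{5/6}r^{n-1/3}=Cr^{n+1/2}$. Now \eqref{it2} and the iteration lemma give $\Psi(r)\le Cr^{n+1/2}$. So $D_au\in C^{1/4}_{\rm loc}(B_1)$, and $\nabla u$ is locally bounded.

\medskip\noindent\emph{Step 3. All exponents.}
With $\nabla u$ bounded, \eqref{err} and Poincar\'e's inequality give
$$
\mathcal R(r)\le Cr^{n+2}+Cr^{1+n/2}\,\mathcal R(r)^{1/2},
$$
so that $\mathcal R(r)\le Cr^{n+2}$. By \eqref{it2} again, $\Psi(r)\le Cr^{n+2\alpha}$ for every $\alpha<1$. Hence $D_au\in C^\alpha_{\rm loc}(B_1)$. Finally, $\nabla u=T\,D_au$, and the matrix $T$ determined by $a$ is Lipschitz on each half ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let
$$
\Sigma=\Big\{x\in\Omega:\ \limsup_{r\to0}\,r^{2-n}\int_{B_r(x)}|\nabla u|^2>0\Big\}.
$$
For any integrable function in place of $|\nabla u|^2$, this set has zero $H^{n-2}$ measure \cite[\S2.4.3]{EG}. It is empty when $n=2$.

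Let $x_0\in\Omega\setminus\Sigma$, and use the coordinates of \S2 centred at $x_0$. They are bi-Lipschitz, so $\Theta(0,2R)\to0$ as $R\to0$. If $R$ is small, Lemma \ref{mono} gives
$$
\Theta(y,r)\le C\Theta(y,R)\le C\Theta(0,2R)\le\epsilon_0^2\qquad\text{for all }B_r(y)\subset B_R .
$$
This is the only use of stationarity and of \eqref{jump}, and it needs neither when $n=2$.

By Theorem \ref{holder}, rescaled to $B_R$, the map $u$ is continuous in $B_{R/2}$. By Theorem \ref{higher}, it is locally Lipschitz there, and locally $C^{1,\alpha}$ up to the interface from each side, for every $\alpha<1$. These properties are preserved by the $C^{1,1}$ change of coordinates, which proves (i) and (ii) near $x_0$. The Lipschitz bound also shows that a neighbourhood of $x_0$ is disjoint from $\Sigma$. Thus $\Sigma$ is relatively closed.
\end{proof}

\end{document}
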